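# Counting maximal subbundles with Bertini's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lange and Newstead expressed the number of maximal subbundles of a general vector bundle on a curve as a top Chern class, in the coprime case. We prove their theorem by writing the bundle as the kernel of a map onto a line bundle. The maximal subbundles then correspond to the zeros of a section that depends linearly on this map, and Bertini's theorem applies. The proof uses no deformation theory of Quot schemes and none of the theorems of Hirschowitz, Laumon or Russo–Teixidor. We also derive their genus 2 formula $n^3(n^2+2)/48$ from a parity argument, without the cohomology ring of the moduli space.

## 1. Introduction

Let $C$ be a smooth irreducible complex projective curve of genus $g\ge2$, with canonical bundle $K$ and Jacobian $J$. A bundle has *type* $(s,a)$ if it has rank $s$ and degree $a$. Let $M(s,a)$ be the moduli space of stable bundles of that type. Let $m_r(E)$ be the number of rank $r$ subbundles of $E$ of maximal degree. Assume that

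$$1\le r<n,\qquad \gcd(r,e)=1,\qquad rd-ne=r(n-r)(g-1).\tag{1}$$

The pair $(r,e)$ is called $(n',d')$ in [LN].

Let $M_0\subset M(r,e)$ be the moduli space with a fixed determinant. Let $\mathcal U$ be a universal bundle on $C\times M_0$ and $\mathcal L$ a Poincaré bundle on $C\times J$. Put

$$X=J\times M_0,\qquad N=\dim X=r^2(g-1)+1,\qquad \mathcal G=\mathcal U\otimes\mathcal L .$$

We omit pullbacks from the notation, and $q$ always denotes the projection forgetting $C$.

**Theorem 1** ([LN, Theorem 3.1]). *Assume (1), and let $E\in M(n,d)$ be general. Then the maximal degree of a rank $r$ subbundle of $E$ is $e$, there are finitely many such subbundles, and*

$$m_r(E)=\frac1{r^{2g}}\int_X c_N(\mathcal F-\mathcal E).$$

*Here $\mathcal E=q_*(\mathcal G^*\otimes E\otimes K)$ and $\mathcal F=\bigoplus_{x\in D}\mathcal G^*|_{\{x\}\times X}\otimes\mathbb C^n$, where $D$ is a reduced canonical divisor.*

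**Theorem 2** ([LN, Theorem 4.1]). *Let $g=2$, let $n\ge4$ be even, and let $(2d+4)/n$ be an odd integer. For general $E\in M(n,d)$,*

$$m_2(E)=\frac{n^3(n^2+2)}{48}.$$

### Previous proofs

Lange and Newstead follow Oxbury's method for $r=1$ [O] and apply the Porteous formula. To show that it counts maximal subbundles, each once, they use:

- Hirschowitz's theorem on the degrees of subbundles of a general bundle [Hi];
- a parameter count on the strata described by Russo and Teixidor [RT];
- Laumon's theorem that a general bundle is very stable [La], together with the deformation theory of the Quot scheme.

For Theorem 2 they use relations in $H^*(M_0)$, compute intersection numbers of odd classes, and convert a full Chern character into $c_5$.

Holla [Ho] obtained a closed formula without the coprimality assumption. It recovers Theorem 2. His proof uses Hirschowitz's theorem, dimension and smoothness theorems for Quot schemes, and the Vafa–Intriligator formula; see [MO1] for a proof of the latter by localization. Teixidor [T] treated $r=1$ and $(n,r)=(4,2)$ by degeneration, again using [Hi] and [RT]. Goller [G] studied Quot schemes of general bundles by embedding them in Quot schemes of trivial bundles. Debnath's recent extension to singular curves [D] reduces the count to Holla's theorem.

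### What is new

The statements are those of [LN]. The contribution is two simpler arguments.

1. **For Theorem 1**, one application of Serre duality (Lemma 3) makes Bertini's theorem applicable. This gives the degree bound, stability of the maximal subbundles, finiteness and multiplicity one together. A single explicit bundle gives existence. Thus the case of Hirschowitz's theorem that is needed is proved along the way.
2. **For Theorem 2**, parity shows that the Chern number is $uk^5+vk^3$, where $k=n/2$. The coefficient $u$ is the self-intersection of a divisor class divided by $5!$. The sum $u+v$ comes from the trivial case $n=r$.

Several ingredients are borrowed. The final Chern class calculation is the simplest case of the Porteous formula, as in [O, LN]. The projective bundle $P$ below is the space of stable bundles with sections used in [MO2]. Holla and Goller place $E$ inside a twisted trivial bundle of the same rank by elementary modifications. We use one more summand, so that $E$ is a subbundle, cut out by one linear equation. Direct images under étale covers are a classical source of examples (see [B2]). The case $n=r$ is the diagonal argument of Ellingsrud–Strømme and Beauville [ES, B1].

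### Standard facts used

Besides Serre duality, Grothendieck–Riemann–Roch (GRR) and the elementary properties of stability, Theorem 1 uses the following.

**(A) Moduli.** The variety $X$ is smooth and projective, and the map $X\to M(r,e)$, $t\mapsto\mathcal G_t$, is an étale covering of degree $r^{2g}$. For any type $(s,a)$, the space $M(s,a)$ is nonempty and smooth of dimension $s^2(g-1)+1$, and it has a universal bundle étale locally [HL, §§4.3, 4.5]. So there is a family of stable bundles, over a smooth base of finite type and of this pure dimension, which contains every stable bundle of type $(s,a)$.

**(B) Bertini.** Suppose that a finite-dimensional space of sections generates a bundle $B$ on a smooth variety $Y$. Then the zero scheme of a general section is empty or smooth of dimension $\dim Y-\operatorname{rk}B$. Indeed, the universal zero scheme is a vector bundle over $Y$, and generic smoothness applies to its projection to the space of sections.

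**(C) Segre classes.** Let $\rho:\mathbb P(\mathcal A)\to X$ be the bundle of lines in a vector bundle $\mathcal A$. Then $\rho_*\big(c_1(\mathcal O(1))^{\operatorname{rk}\mathcal A-1+i}\big)=c_i(-\mathcal A)$ [F, §§3.1–3.2].

## 2. Proof of Theorem 1

Write $q_!=q_*-R^1q_*$ and put

$$\xi=-q_!(\mathcal G^*\otimes E).$$

By GRR, the rational Chern classes of $\xi$ depend on $E$ only through its type. If $E$ is stable, then $H^1(\mathcal G_t^*\otimes E\otimes K)=\operatorname{Hom}(E,\mathcal G_t)^*=0$, because $d/n>e/r$. The sequence $0\to E\to E\otimes K\to (E\otimes K)|_D\to0$ therefore gives $\xi=\mathcal F-\mathcal E$.

### Step 1. Write $E$ as a kernel

Fix a line bundle $\delta$ of degree $d$ and a line bundle $A$ of large degree $\ell>0$. Only finitely many lower bounds will be imposed on $\ell$. Put

$$V=A^{\oplus(n+1)},\qquad W=A^{\otimes(n+1)}\otimes\delta^{-1},\qquad \Lambda=\operatorname{Hom}(V,W).$$

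Suppose that $E$ has rank $n$ and determinant $\delta$, and that $E^*\otimes A$ is globally generated. Then $n+1$ general sections generate $E^*\otimes A$, since failure at a given point of $C$ is a condition of codimension 2. Dualizing and comparing determinants gives an exact sequence

$$0\longrightarrow E\longrightarrow V\overset{\lambda}{\longrightarrow}W\longrightarrow0.\tag{2}$$

This applies to every stable $E$ of determinant $\delta$ once $\ell-d/n>2g-1$.

Let $\Lambda^{\rm st}\subset\Lambda$ be the nonempty open set of surjections $\lambda$ whose kernel $E_\lambda$ is stable. The morphism

$$\Lambda^{\rm st}\times J\to M(n,d),\qquad(\lambda,L)\mapsto E_\lambda\otimes L,$$

is surjective, so the image of a dense open set contains a dense open set. Tensoring by $L\in J$ affects none of the assertions of Theorem 1. It therefore suffices to prove them for $E=E_\lambda$ with $\lambda\in\Lambda$ general.

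### Step 2. Apply Bertini

Let $\Sigma$ be the finite set of types $(s,a)$ with $1\le s\le r$ and $e/r\le a/s\le d/n$.

**Lemma 3.** *For $\ell$ large, if $G\subset V$ is a subbundle of type $(s,a)\in\Sigma$, then every homomorphism $G\to W$ extends to $V$.*

*Proof.* The obstruction lies in $\operatorname{Ext}^1(V/G,W)$, which is dual to $\operatorname{Hom}(W\otimes K^{-1},V/G)$. A nonzero element of the latter space is injective. The preimage in $V$ of its image has rank $s+1\le n$ and degree $a+(n+1)\ell-d-(2g-2)$. Since $V$ is semistable of slope $\ell$, this degree is at most $n\ell$. That is impossible for $\ell>d-a+2g-2$. ∎

For each $(s,a)\in\Sigma$, choose a family $(G_t)_{t\in T}$ as in (A). For the type $(r,e)$, take $T=X$ and $G_t=\mathcal G_t$. For large $\ell$, Serre duality and stability give

$$H^1(G_t^*\otimes V)=H^1(G_t^*\otimes W)=0\quad\text{for all }t.$$

So the spaces $\operatorname{Hom}(G_t,V)$ and $\operatorname{Hom}(G_t,W)$ are the fibres of vector bundles $\mathcal A$ and $\mathcal B$ on $T$, whose formation commutes with base change. Put

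$$P=\mathbb P(\mathcal A)=\{(t,[\psi]) : 0\ne\psi\in\operatorname{Hom}(G_t,V)\}.$$

Each $\lambda\in\Lambda$ defines a section $\sigma_\lambda$ of $\mathcal B(1)=\mathcal Hom(\mathcal O_P(-1),\mathcal B)$ by $\psi\mapsto\lambda\circ\psi$. It depends linearly on $\lambda$. Its zeros are the points at which $\psi$ maps into $\ker\lambda$.

Let $P^\circ\subset P$ be the open set where $\psi$ embeds $G_t$ as a subbundle of $V$. Lemma 3 says that **the sections $\sigma_\lambda$ generate $\mathcal B(1)$ on $P^\circ$.** By Riemann–Roch and (1),

$$\begin{aligned}\dim P-\operatorname{rk}\mathcal B&=s^2(g-1)+sd-na-sn(g-1)\\&=-ns\Big(\frac as-\frac er\Big)-s(r-s)(g-1).\end{aligned}\tag{3}$$

This is zero for $(s,a)=(r,e)$ and negative for every other type in $\Sigma$. By (B), a general $\lambda\in\Lambda^{\rm st}$ has the following two properties.

- **(i)** The bundle $E=E_\lambda$ has no stable subbundle with type in $\Sigma\setminus\{(r,e)\}$. Indeed, such a subbundle would give a zero of $\sigma_\lambda$ in the corresponding $P^\circ$.
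- **(ii)** For the type $(r,e)$, the zero scheme of $\sigma_\lambda$ in $P^\circ$ is finite and reduced.

From now on, $P$, $\mathcal A$ and $\mathcal B$ refer to the type $(r,e)$. In particular, $P$ is smooth and projective.

### Step 3. Count the zeros

Fix $\lambda\in\Lambda^{\rm st}$ satisfying (i) and (ii). We claim:

$(*)$ *Every nonzero subsheaf $G\subset E$ of rank at most $r$ and slope at least $e/r$ is a stable subbundle of type $(r,e)$.*

Let $G$ be such a subsheaf. Among all nonzero subsheaves of $E$ of rank at most $r$, call one *extremal* if it has the largest slope and, subject to that, the least rank. An extremal subsheaf is saturated and stable. Its type lies in $\Sigma$, so it equals $(r,e)$ by (i). Thus the largest slope is $e/r$, and it occurs only in rank $r$. Hence $G$ is itself extremal, which proves $(*)$.

In particular, no rank $r$ subbundle of $E$ has degree greater than $e$.

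Let $(t,[\psi])\in P$ be a zero of $\sigma_\lambda$. Since $\mathcal G_t$ is stable, the image of $\psi$ has slope at least $e/r$. By $(*)$, the map $\psi$ is an isomorphism onto a subbundle of $E$. So all zeros lie in $P^\circ$, and by (ii) the whole zero scheme is finite and reduced.

Conversely, a subbundle of $E$ of type $(r,e)$ is stable by $(*)$. It is therefore isomorphic to $\mathcal G_t$ for exactly $r^{2g}$ points $t$, and each isomorphism is unique up to a scalar. Hence

$$r^{2g}\cdot\#\{\text{subbundles of }E\text{ of type }(r,e)\}=\int_Pc_{\rm top}(\mathcal B(1)).$$

Sequence (2) gives $\xi=\mathcal B-\mathcal A$. Expanding the top Chern class and using (C), we obtain

$$\int_Pc_{\rm top}(\mathcal B(1))=\int_X\sum_i c_i(\mathcal B)\,c_{N-i}(-\mathcal A)=\int_Xc_N(\xi).\tag{4}$$

This is the required formula. It remains to show that the degree $e$ is attained.

### Step 4. Existence

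By (1), we have $n=kr$ for an integer $k$, and $d=e+(k-1)(e+r(g-1))$.

Let $\pi:Y\to C$ be a connected cyclic étale cover of degree $r$, with group $\Gamma$. Then $g_Y-1=r(g-1)$. On $Y$, take a line bundle $L_1$ of degree $e$ and a general line bundle $L_2$ of degree $e+r(g-1)$. Put $F_i=\pi_*L_i$.

Since $\pi^*F_i=\bigoplus_{\tau\in\Gamma}\tau^*L_i$, the bundle $F_i$ is semistable of type $(r,\deg L_i)$. Thus $F_1$ is stable, by coprimality. A general line bundle of degree $g_Y-1$ has no sections, so

$$\operatorname{Hom}(F_1,F_2)=\bigoplus_{\tau\in\Gamma}H^0(Y,\tau^*L_1^{-1}\otimes L_2)=0.$$

The bundle $E_0=F_1\oplus F_2^{\oplus(k-1)}$ has type $(n,d)$. After twisting both $F_i$ by the same element of $J$, we may assume that $\det E_0=\delta$. This construction does not involve $A$, so we may suppose that $\ell$ was chosen large enough for (2) to give $E_0\cong\ker\lambda_0$ with $\lambda_0\in\Lambda$ surjective.

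In the zero set of $\sigma_{\lambda_0}$, consider the open subset where the component $\mathcal G_t\to F_1$ of $\psi$ is nonzero. There this component is an isomorphism, by stability, and so the components in $F_2$ vanish. This open subset therefore consists of exactly $r^{2g}$ points. In particular, $\sigma_{\lambda_0}$ has an isolated zero $z_0$.

Put $I=\{(z,\lambda)\in P\times\Lambda:\sigma_\lambda(z)=0\}$. By (3), every component of $I$ has dimension at least $\dim\Lambda$. A component through $(z_0,\lambda_0)$ has an isolated point in its fibre over $\lambda_0$. By the theorem on fibre dimension, it dominates $\Lambda$. Hence $\sigma_\lambda$ has a zero for general $\lambda$, and Step 3 gives a subbundle of $E_\lambda$ of type $(r,e)$. This proves Theorem 1. ∎

## 3. Proof of Theorem 2

Now $g=r=2$. Put $k=n/2$ and $e=(2d+4)/n-2$. Then $e$ is odd, (1) holds, and $d=ke+2k-2$.

Keep $e$ fixed. For every $k\ge1$, let $\xi_k$ be the class $\xi$ of a bundle of type $(2k,\,ke+2k-2)$. It has rank 4. Put

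$$\Phi(k)=\int_Xc_5(\xi_k).$$

By Theorem 1, $m_2(E)=\Phi(k)/16$ for $k\ge2$.

Let $f\in H^2(C)$ be the class of a point. We work in rational cohomology and use two classical facts, both also used in [LN].

- Up to a class from $J$, the class $c_1(\mathcal L)$ equals a class $\gamma\in H^1(C)\otimes H^1(J)$ with $\gamma^2=-2\theta f$. Here $\theta\in H^2(J)$ and $\int_J\theta^2=2$ [ACGH, Ch. VIII, §2].
- The variety $M_0$ is a smooth intersection of two quadrics in $\mathbb P^5$ [Ne]. We need only the consequence that $c_1(M_0)=2H$ with $\int_{M_0}H^3=4$.

### Step 1. $\Phi(k)=uk^5+vk^3$ for constants $u,v$

For a class $z=\sum z_j$ with $z_j\in H^{2j}(X)$, put

$$c(z)=\exp\sum_{j\ge1}(-1)^{j-1}(j-1)!\,z_j .$$

This turns Chern characters into total Chern classes. For $h\in H^2(X)$, the usual formula for a twist reads

$$c_j(z\exp h)=\sum_{i\le j}\binom{z_0-i}{j-i}c_i(z)h^{j-i}.$$

It shows that $c_5(z\exp h)=c_5(z)$ when $z_0=4$. So we may discard factors $\exp h$ from $\operatorname{ch}(\xi_k)$.

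Let $x_1,x_2$ be the Chern roots of $\mathcal U$, and put

$$w=2\cosh\frac{x_1-x_2}{2}=2+w_1+w_2+\cdots,\qquad w_i\in H^{4i}(C\times M_0).$$

Let $\bar w$ be its restriction to $\{\mathrm{pt}\}\times M_0$. Since the determinant is fixed, $c_1(\mathcal U)$ is $ef$ plus a class from $M_0$. Up to factors $\exp h$, we therefore have

$$\operatorname{ch}\mathcal U^*=w\,(1-ef/2),\qquad \operatorname{ch}\mathcal L^*=1-\gamma-\theta f.$$

Also $(1-ef/2)\operatorname{ch}(E)\operatorname{td}(C)=2k-2f$. So GRR gives, up to a factor $\exp h$,

$$\operatorname{ch}\xi_k=2\bar w+k\eta,\qquad \eta=-2q_*w+2q_*(w\gamma)+2\theta\bar w .$$

Consequently

$$\Phi(k)=\sum_{\nu\ge0}\frac{k^\nu}{\nu!}\int_Xc(2\bar w)\,(\eta')^\nu,\qquad \eta'=\sum_{j\ge1}(-1)^{j-1}(j-1)!\,\eta_j.\tag{5}$$

Say that $H^a(J)\otimes H^b(M_0)$ has bidegree $(a,b)$. The three terms of $\eta$ have components in bidegrees

$$(0,4i-2),\qquad(1,4i-1),\qquad(2,4i).$$

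Thus every component of $\eta'$ has $a\le2$ and $b-a\equiv2\pmod4$. The components of $c(2\bar w)$ have bidegrees $(0,4i)$.

The top bidegree on $X$ is $(4,6)$. A nonzero term of (5) therefore requires $\nu\ge2$ and $\nu$ odd. Also $\nu\le\dim X=5$. Only $\nu=3$ and $\nu=5$ remain.

### Step 2. $u=32/3$

In K-theory, $T_{M_0}=-q_!\,\mathcal End_0\,\mathcal U$, where $\mathcal End_0$ denotes traceless endomorphisms. Since $\operatorname{ch}(\mathcal End_0\,\mathcal U)=w^2-1$, GRR gives $2H=c_1(M_0)=-4q_*w_1$. Hence $\eta_1=H+4\theta$, and (5) gives

$$u=\frac1{5!}\int_X(H+4\theta)^5=\frac{4}{3!}\cdot\frac{16\cdot2}{2!}=\frac{32}3 .$$

### Step 3. $u+v=16$

Take $k=1$, and let $E$ be stable of type $(2,e)$. The presentation (2), the construction of $\sigma_\lambda$, and formulas (3) and (4) remain valid for $n=r$.

The zeros of $\sigma_\lambda$ are the nonzero maps $\mathcal G_t\to E$, up to scalars. These maps are isomorphisms, so there are exactly $2^4=16$ zeros.

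These zeros are reduced. A tangent vector to the zero scheme consists of a tangent vector $\tau$ to $X$ and a map $\psi:\mathcal G_\tau\to E\otimes\mathbb C[\varepsilon]$, where $\varepsilon^2=0$, taken up to units of $\mathbb C[\varepsilon]$. The map $\psi$ is an isomorphism modulo $\varepsilon$, hence an isomorphism. So $\mathcal G_\tau$ is a constant family, and $\tau=0$ because $X\to M(2,e)$ is étale. Since $\operatorname{End}E=\mathbb C$, the map $\psi$ is then constant up to a unit. The tangent vector is therefore zero.

By (4), $\Phi(1)=16$. Thus $v=16/3$, and

$$m_2(E)=\frac{\Phi(k)}{16}=\frac{2k^5+k^3}{3}=\frac{n^3(n^2+2)}{48}.\qquad∎$$
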